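\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{ths}{Theorem}[section]
\newtheorem{lem}[ths]{Lemma}
\newtheorem{prop}[ths]{Proposition}
\newtheorem{cor}[ths]{Corollary}
\newtheorem*{NNths}{Theorem}
\theoremstyle{remark}
\newtheorem*{NNrem}{Remark}

\newcommand{\Q}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\pC}{\mathsf C}
\newcommand{\pT}{\mathsf T}
\newcommand{\pG}{\mathsf G}
\newcommand{\pP}{\mathsf P}
\newcommand{\pW}{\mathsf W}
\newcommand{\emp}{\varnothing}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\irr}{\mathrm{irr}}

\title[Configurations of saddle connections]{Configurations of saddle connections on all connected components of the strata of quadratic differentials}
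\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masur and Zorich listed the configurations of \^homologous saddle connections in each stratum of quadratic differentials, and Boissy distributed them among the connected components in genus at least five. We remove the restriction on the genus. Exactly $31$ configurations of disconnected strata occur only in a hyperelliptic component, and they live in genera two, three and four. For the eight exceptional strata, we determine which configurations occur in the regular component and which in the irregular one. In particular, these two components are distinguished by their configurations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a saddle connection of a half-translation surface shrinks, others may be forced to shrink with it. They are called \emph{\^homologous}, and the way they cut the surface is their \emph{configuration}. Configurations index the typical cusps of a stratum and enter the formulas for Siegel--Veech constants. Almost all surfaces of a connected component carry the same configurations, so one wants to know which configurations occur in which component.

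For Abelian differentials this was answered by Eskin, Masur and Zorich \cite{EMZ}. For quadratic differentials, Masur and Zorich \cite{MZ} gave the list for each stratum. Boissy \cite{B} gave the list for each hyperelliptic component, and proved that in genus $g\geq5$ every configuration of a disconnected stratum occurs in its non-hyperelliptic component. This leaves the non-hyperelliptic components in genera two, three and four, among them the regular and irregular components of the eight exceptional strata. For these, cases of a single saddle connection or a single cylinder appear in the work of Lanneau \cite{L2} and Zorich \cite{Z}, and \cite{Z} records the general classification as work in progress. Chen and M\"oller \cite{CM} completed the list of exceptional strata and separated their components algebraically. Apisa and Aygun \cite{AA} recently rederived the classification of components by degeneration. Chen and Yu \cite[Problem 3.2]{CY} ask for a flat invariant that separates the regular component from the irregular one.

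In this article we settle all the remaining cases.
\begin{itemize}
\item In any genus, a configuration of a disconnected stratum occurs in a non-hyperelliptic component unless it belongs to an explicit list of $31$ (Theorem \ref{th:hyp}). Genus four occurs in the list, so Boissy's bound is sharp.
\item For each configuration of each exceptional stratum, we decide whether it occurs in the regular component, in the irregular one, or in both (Theorems \ref{th:minus}, \ref{th:sep} and \ref{th:four}).
\end{itemize}
Together with \cite{MZ,B}, this classifies the configurations of every connected component of every stratum. It also gives a flat test, valid for almost every surface, that separates the regular and irregular components (Corollary \ref{cor}).

The method is to follow the invariant of Chen and M\"oller into the cusps. The obstruction argument of Lemma \ref{lem:limit} is akin to the cosection used for Witten's class in \cite{CLL}. The isotropic lines of Lemma \ref{lem:both} are modelled on Mumford's treatment of theta characteristics \cite{Mu}.

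\subsection{Basic definitions}

We write $\Q(d_1,\dots,d_n)$ for the stratum of quadratic differentials which are not squares and have singularities of orders $d_i\geq-1$, and $\HH(m_1,\dots,m_n)$ for strata of Abelian differentials. Regular marked points appear only in auxiliary strata. We use the following results from \cite{MS2,KZ,L1,L2,CM}.

\begin{NNths}[Masur--Smillie; Kontsevich--Zorich; Lanneau]
The empty strata are $\Q(\emp)$, $\Q(1,-1)$, $\Q(3,1)$ and $\Q(4)$. A hyperelliptic component consists of the double covers of a genus zero stratum $\Q(d,d',-1,\dots,-1)$, branched over the listed poles and over those of $d,d'$ that are even. The strata in which every surface has an involution with spherical quotient, preserving the quadratic differential and the set of marked points, are
\begin{equation}\label{eq:ten}
\begin{gathered}
\HH(0),\quad \HH(0,0),\quad \HH(2),\quad \HH(1,1),\quad \Q(-1^4),\\
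\Q(2,-1^2),\quad \Q(1^2,-1^2),\quad \Q(2,2),\quad \Q(2,1,1),\quad \Q(1^4).
\end{gathered}
\end{equation}
These strata are connected. Every other stratum has a component whose generic surface has no such involution.
\end{NNths}

For a meromorphic quadratic differential $q$ on a surface $S$, put
\[
E=\lceil \dv(q)/3\rceil,\qquad \iota(S)=h^0(K-E),
\]
where each coefficient is rounded up. Thus $\iota(S)$ is the dimension of the space of $1$-forms $\vartheta$ such that $\vartheta^3/q$ is holomorphic.

\begin{NNths}[Lanneau; Chen--M\"oller]
A stratum of quadratic differentials has at most one non-hyperelliptic component, unless it is one of the \emph{exceptional} strata
\[
\Q(9,-1),\ \Q(6,3,-1),\ \Q(3^3,-1),\ \Q(12),\ \Q(9,3),\ \Q(6,6),\ \Q(6,3,3),\ \Q(3^4).
\]
Each of these has exactly two: $\Q^{\reg}$, on which $\iota=0$, and $\Q^{\irr}$, on which $\iota=1$.
\end{NNths}

In an exceptional stratum $\deg E=g$, so $\iota=h^0(E)-1$, which is the form used in \cite{CM}. The last three strata also have a hyperelliptic component, where $\iota=2$.

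\subsection{\^Homologous saddle connections}

Let $\gamma$ be a maximal collection of \^homologous saddle connections on a generic surface $S$. We take it horizontal. The completed components of $S\setminus\gamma$ are the \emph{vertices} of a graph whose edges are the elements of $\gamma$. A vertex is a cylinder, or else is labelled $+$ or $-$ according as its holonomy is trivial or not. Its boundary is a union of \emph{circles}, on which consecutive saddle connections meet at \emph{corners}. A corner of angle $(k+1)\pi$ has \emph{order} $k$. The \emph{configuration} consists of the graph, the circles, the orders of the corners and the orders of the interior singularities.

A \emph{piece} is a cylinder or a $+$ vertex of valence two. A \emph{loop} at a vertex is a cycle of the graph through it, whose other vertices are pieces. It is \emph{empty}, written $\emp$, if it has no piece.

\begin{NNths}[Masur--Zorich]
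Two saddle connections are \^homologous if and only if their interiors are disjoint and their complement has a component with trivial holonomy. The graph of a configuration is of one of the following types:
\begin{itemize}
\item[a)] a chain of pieces between two $-$ vertices of valence one;
\item[b)] a $-$ vertex of valence two with a loop;
\item[c)] a chain of pieces from a $-$ vertex of valence one to a vertex of valence three with a loop;
\item[d)] a chain of pieces between two vertices of valence three, each with a loop;
\item[e)] a \emph{central} vertex of valence four with two loops.
\end{itemize}
Vertices of valence three or four are cylinders or $+$ vertices. All edges in the loops have the same length.
\end{NNths}

In type e) we call $a,a'$ the edges of the first loop at the central vertex, and $b,b'$ those of the second. The central vertex lies above $a,a'$ and below $b,b'$. Hence a corner between edges of the same loop has even order, and the other corners have odd order. The holonomy of $S$ is given by the intersection number modulo $2$ with $a+b$.

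Four pieces without interior singularities will recur:
\begin{itemize}
\item $\pC$, the cylinder;
\item $\pT$, a slit torus, with one circle and corners $(1,1)$;
\item $\pG$, of genus two, with one circle and corners $(3,3)$;
\item $\pP$, a torus with two circles, each having one corner of order $2$.
\end{itemize}

Shrinking the circles of a vertex other than a cylinder gives a \emph{closed vertex}. It has one marked point for each circle, of order $\sum k-2$ for $q$, the sum being over the corners of the circle.

We work in the multi-scale compactification, a complex orbifold in which the stratum is the complement of a normal crossing divisor \cite[Theorem 1.1]{CMZ}; see also \cite{BCGGM}. A \emph{cusp point} of a configuration $\CC$ is a boundary point built as follows.
\begin{itemize}
\item The top level consists of arbitrary surfaces in the strata of the closed vertices.
\item The bottom level $Z$ is obtained by attaching to $\gamma$, along each circle of these vertices, a vertical half-strip on each saddle connection and $k$ half-planes at each corner of order $k$. We call these half-planes the \emph{sectors} of the corner. Cylinders become horizontal nodes.
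\item The prong-matchings are arbitrary, except that at a $+$ vertex, where $q=\omega^2$, they respect the sign of $\omega$.
\end{itemize}
The next statement rephrases the description of the principal boundary in \cite{MZ,CC}.

\begin{prop}\label{prop:cusp}
Each cusp point of $\CC$ lies in the closure of exactly one component, and $\CC$ occurs in that component. Every component in which $\CC$ occurs is obtained in this way.
\end{prop}

\begin{proof}
The global residue condition holds because the boundary of a $+$ vertex has total period zero. Uniqueness follows from smoothness. Nearby surfaces contain $\gamma$ with the prescribed complement, and all their other saddle connections are much longer.

Conversely, the area one surfaces of a component on which $\CC$ occurs with length less than $\varepsilon$ have measure at least $c\varepsilon^2$, by the Siegel--Veech formula. Those having in addition a non-\^homologous saddle connection shorter than $\delta$ have measure $O(\varepsilon^2\delta^2)$; see \cite{MS1} and \cite[\S7]{EMZ}. Fix $\delta$ small and let $\varepsilon\to0$. The remaining surfaces accumulate at a cusp point.
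\end{proof}

A piece can be deformed while its boundary stays fixed. So we may also leave some pieces inside $Z$, at finite size, without changing the component.

\section{Configurations for non-hyperelliptic connected components}\label{sec:hyp}

\begin{ths}\label{th:hyp}
A configuration of a disconnected stratum occurs in no non-hyperelliptic component if and only if it is one of the following $31$.
\begin{enumerate}
\item Type b). The $-$ vertex has one circle, with corners $(2,2)$, and interior singularities $\{-1,-1\}$, $\{1,1\}$ or $\{2\}$. The loop is $\pC$, $\pT$, $\pG$ or $\pP$.
\item Type b). The $-$ vertex has two circles, each with one corner of order $1$, and interior singularities as in (1). The loop is $\pT$, $\pG$ or $\pP$.
\item Type e), with a central cylinder. One loop is $\pG$ or $\pP$, and the other is $\emp$, $\pC$, $\pT$, $\pG$ or $\pP$.
\item Type e), with two empty loops, in $\Q(6,-1,-1)$. The central vertex has one circle $(aa'bb')$, with corners $(0,3,0,3)$.
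\end{enumerate}
Seven of them have genus two, fifteen have genus three and nine have genus four.
\end{ths}

\begin{proof}
Call a cusp point \emph{symmetric} if it has an involution with quotient of genus zero that preserves the differentials and the prong-matchings. Cusp points of a hyperelliptic component are symmetric. Conversely, a symmetric cusp point is a limit of hyperelliptic surfaces: smooth the quotient and take the double cover.

For a configuration in the list, every closed vertex lies in a stratum \eqref{eq:ten}. The involutions of the closed vertices extend to $Z$ for every choice of prong-matchings. The resulting involution fixes the even singularities and exchanges the odd ones in pairs. So all cusp points belong to the hyperelliptic component.

Now suppose that $\CC$ occurs only in the hyperelliptic component. The involution preserves each vertex of a generic surface, since distinct vertices can be deformed independently (this argument is in \cite{B}). It cannot preserve a boundary saddle connection of a vertex, for it would fix it pointwise. Hence all valences are even and the two edges of each piece are exchanged, so a loop has at most one piece. On a $+$ vertex the involution changes the sign of $\omega$, because the closed vertex has spherical quotient. So if the central vertex is a $+$ vertex, the two loops are exchanged and therefore empty.

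All cusp points of $\CC$ are symmetric, so all closed vertices lie in the strata \eqref{eq:ten}. Consider a vertex of valence two. If it has one circle, its marked point is fixed and its two corners are equal. This leaves $\pT$, $\pG$ and the $-$ vertices of (1). If it has two circles, its marked points are exchanged. This leaves $\pP$, the $-$ vertices of (2), and the cases where the marked points are simple zeros of $\omega$ or of $q$. In these last cases there are several prong-matchings at each of the two points, and changing one of them destroys the symmetry. Discarding the connected strata, we are left with (1), (2) and (3).

Finally, consider a central $+$ vertex. If it is a torus, the stratum is connected. If it closes up in $\HH(2)$, its corners are $(2,1,2,1)$, which gives $\Q(2,1,1)$, or those of (4). If it closes up in $\HH(1,1)$, its two circles are exchanged and have corners $(2,2)$, $(0,4)$ or $(1,3)$. The first case gives $\Q(1^4)$. In the other two the circles have no rotational symmetry, and changing one prong-matching destroys the symmetry.
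\end{proof}

\section{Configurations for exceptional strata}

From now on the stratum is exceptional. We first relate $\iota$ to the boundary.

Let $\xi$ be a boundary point. Let $W(\xi)$ be the space of collections $(\vartheta_Y)$ of meromorphic $1$-forms on its irreducible components such that:
\begin{itemize}
\item $\vartheta_Y^3/q_Y$ is holomorphic off the nodes and has at most simple poles at the nodes;
\item at a node where the orders of $q$ are $\equiv1 \pmod 3$, the following gluing condition holds. Write the leading terms of $q$ as $z^\kappa(dz/z)^2$ and $z'^{-\kappa}(dz'/z')^2$, in coordinates compatible with the prong-matching. Then the coefficients of $z^{\kappa/3}dz/z$ and $z'^{-\kappa/3}dz'/z'$ in $\vartheta$ are opposite.
\end{itemize}
At a horizontal node the condition says that the residues are opposite. At a vertical node, changing the prong-matching by one step changes it by a primitive cube root of unity. If no order is $\equiv1 \pmod3$, then $\dim W(\xi)=\sum_Y\iota(Y)$. A rational component then contributes $0$, since $K-E$ has negative degree on it, and a flat torus contributes $1$.

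\begin{lem}\label{lem:limit}
Let $\xi$ lie in the closure of a component $\KK$. Then $\iota(\KK)\leq\dim W(\xi)$. Equality holds if $\dim W(\xi)\leq1$ and the top level differential is not the square of a section of the dualizing sheaf of the top level.
\end{lem}

\begin{proof}
Take a disc through $\xi$, with parameter $t$, whose other points are generic in $\KK$. We get a family of curves with central fibre $X_0$, and a differential $q$ which is nonzero on the top level. After a base change, $q$ vanishes along each component of $X_0$ to an order divisible by $3$. On the total space put $\mathcal E=\lceil\dv(q)/3\rceil$, $\mathcal M=\mathcal O(\mathcal E)$ and $\mathcal L=\omega_{\rm rel}(-\mathcal E)$. These sheaves are reflexive, hence flat over the disc.

Near a node $zz'=t^N$, the differential $q$ is a unit times $t^\ell z^\kappa(dz/z)^2$. If $3\mid\kappa$, then $\mathcal L$ is generated by $t^{\ell/3}z^{\kappa/3}dz/z$. Otherwise a computation with monomials shows that $\mathcal L_0=\mathcal L|_{X_0}$ is the direct sum of its restrictions to the two branches. Hence $H^0(\mathcal L_0)=W(\xi)$, and the inequality is semicontinuity. The same description shows that $\mathcal M_0$ is Serre dual to $\mathcal L_0$, so $h^0(\mathcal M_0)=\dim W(\xi)+1$.

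Suppose that $W(\xi)$ is spanned by $\vartheta\neq0$. The function $1$ is a section of $\mathcal M$, whose restriction to $X_0$ is supported on the top level. By hypothesis it is independent of $\vartheta^2/q$, so these two sections span $H^0(\mathcal M_0)$.

Assume that $\vartheta$ has been extended modulo $t^k$, and let $o\in H^1(\mathcal L_0)=H^0(\mathcal M_0)^*$ be the obstruction to the next step. Then $\langle o,1\rangle$ and $3\langle o,\vartheta^2/q\rangle$ are the obstructions to extending $\vartheta$ and $\vartheta^3/q$ as sections of $\omega_{\rm rel}$. Both vanish, because the Hodge bundle is locally free and commutes with base change. So $o=0$. Thus $\vartheta$ extends to all orders and $\iota(\KK)=1$.
\end{proof}

In particular, \emph{$\iota$ is preserved when two zeros collide}, provided the limit is not in a hyperelliptic component.

\begin{lem}\label{lem:ell}
Let $Z$ have genus one and all orders divisible by $3$. Then $\iota(Z)=1$ if the turning angles along a basis of simple closed curves are multiples of $3\pi$, and $\iota(Z)=0$ otherwise.
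\end{lem}

\begin{proof}
Let $dw$ be the holomorphic form. Then $\iota(Z)=1$ if and only if $q/dw^2$ is a cube. The winding number of this function along a simple non-separating curve is, up to sign, the turning angle divided by $\pi$.
\end{proof}

In the first case we call $Z$ \emph{resonant}. Up to the identification with torsion, this is the rotation number of \cite{B2,CG}, taken modulo $3$.

\begin{lem}\label{lem:Y}
Let $Y$ be a non-square of genus $g\geq1$, with at most simple poles and no order $\equiv1\pmod3$. Assume that exactly $4-g$ of its orders are $\equiv2\pmod3$, and that its stratum is not exceptional. Then $\iota(Y)=1$ on the hyperelliptic components of $\Q(6,2)$, $\Q(3,3,2)$, $\Q(6,-1^2)$ and $\Q(3^2,-1^2)$, and $\iota(Y)=0$ otherwise.
\end{lem}

\begin{proof}
The divisor $F=3E-\dv q$ is reduced of degree $4-g$, and $\deg E=g$. Let $\dv\vartheta=E+R$ with $R\geq0$. Then $\deg R=g-2$, so $g\geq2$. The function $u=\vartheta^2/q$ is not constant and has divisor $2R+F-E$.

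If $g=2$, then $E$ and $F$ are disjoint members of the $g^1_2$, so $F$ consists of two poles. If $g=3$, then $F$ is a zero $z$, and $u$ has degree two. So $2R$ and $E-z$ are disjoint members of a $g^1_2$, and $K\sim E+R$ gives $z=R$. In both cases $Y$ lies in one of the four components. On these, $K-E$ is linearly equivalent to $0$ or to $z$.
\end{proof}

These four are the only disconnected strata covered by the lemma.

The \emph{weight} of a subsurface of $S$ is its genus plus the number of poles of $S$ in its interior. The whole surface has weight $4$.

\begin{ths}\label{th:minus}
A configuration with a $-$ vertex is of type b). Let $Y$ be that vertex, closed up.
\begin{enumerate}
\item Suppose that the loop contains a $+$ piece, or that it is a cylinder and $Y$ has one circle, with corners of orders $\equiv2\pmod3$. Then the configuration occurs in $\Q^{\irr}$ and not in $\Q^{\reg}$.
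\item Suppose that $Y$ has two circles, with corners of orders divisible by $3$. Then it occurs in both.
\item In all other cases it occurs in $\Q^{\reg}$. It occurs in $\Q^{\irr}$ if and only if the stratum of $Y$, with regular marked points forgotten, is disconnected.
\end{enumerate}
\end{ths}

\begin{proof}
The interior zeros of a $-$ vertex have orders divisible by $3$. The Gauss--Bonnet formula and the list of empty strata then give the following. A $-$ vertex with one circle has weight at least $3$. One with two circles has weight at least $2$, and in weight $2$ both marked points have order $\equiv2\pmod3$.

In types c) and d), call an \emph{end} a vertex of valence three together with its loop. Folding its boundary saddle connection at the midpoint gives a closed surface. If the end had weight at most $1$, this would be a sphere with at most three poles or a torus in $\Q(1,-1)$. So ends have weight at least $2$, and types a) and c) do not occur.

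Counting weights in type b) leaves three cases.
\begin{itemize}
\item One circle, with loop $\emp$, $\pC$ or $\pT$.
\item Two circles and weight $3$, with loop $\emp$ or $\pC$.
\item Two circles and weight $2$, with loop $\pT$ or $\pP$. Indeed, a cylinder next to $Y$ would create a zero of order $\equiv1\pmod3$.
\end{itemize}
We leave the cylinder, if there is one, in $Z$.

Outside case (2), no node has order $\equiv1\pmod 3$, and $Y$ is exceptional or is covered by Lemma \ref{lem:Y}. The bottom level is a union of rational curves, except when a cylinder is attached to a single circle with corners $(k_1,k_2)$. Then $Z$ has genus one. The core of the cylinder has turning angle $0$, and a curve crossing it has turning angle $\pm(k_1+1)\pi$. So $\dim W=\iota(Y)+1$ in case (1), and $\dim W=\iota(Y)$ in case (3). Lemmas \ref{lem:limit} and \ref{lem:Y} give (3).

In case (1), the surfaces $Y$ with $\iota(Y)=0$ exist and give $\Q^{\irr}$. If $\iota(Y)\neq0$, then $Y$ is in one of the four components of Lemma \ref{lem:Y}. Either its marked point is the double zero and the corners are $(2,2)$, or its marked points are the two poles. The cusp point is then symmetric and lies in the hyperelliptic component.

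In case (2), let $p,p'$ be the marked points. The divisor $E'=E-p-p'$ on $Y$ is effective of degree $g(Y)-1\leq2$. The forms allowed on $Y$ make up $H^0(K-E')$, which has dimension $h^0(E')$. If $h^0(E')=2$, then $E'$ and $p+p'$ belong to a $g^1_2$, and $Y$ is in the hyperelliptic component of $\Q(6,1,1)$ or $\Q(3,3,1,1)$. We choose $Y$ elsewhere, so that there is a single form $\vartheta$ up to scale.

The residues of $\vartheta^3/q$ at $p,p'$ are opposite. If they vanished, we would have $g(Y)=3$ and $E\sim K$, hence $E'\sim p+p'$. Then $q$ would be a square or $h^0(E')=2$. So they are nonzero. On the rational curve $Z$ there is also a single allowed form, again with nonzero opposite residues. The two gluing conditions are therefore compatible up to a cube root of unity. Varying one prong-matching gives both $\dim W=1$ and $\dim W=0$.
\end{proof}

\begin{ths}\label{th:sep}
Let $\CC$ be of type d), or of type e) with a central cylinder. Let $n$ be the number of its loops that consist of a single piece and are attached to a cylinder. Then $\CC$ occurs in exactly one component. This is $\Q^{\reg}$ if $n=0$, $\Q^{\irr}$ if $n=1$, and the hyperelliptic component if $n=2$.
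\end{ths}

\begin{proof}
In type d), both ends have weight $2$, so the chain has no $+$ piece. By Gauss--Bonnet, the corner on the boundary of each end has order divisible by $3$. If two $+$ vertices of valence three are glued directly, we insert a thin cylinder between them. This reverses a collision of zeros and preserves $\iota$. So in all cases we may assume that a cylinder separates the two loops. The bound on weights applies to both sides, so each has weight $2$.

Stretch this cylinder to a horizontal node $p$. Each side $Y$ has singularities $(3,-1)$ in genus one, or $(6)$ or $(3,3)$ in genus two, besides the double pole $p$. By the residue theorem, $\vartheta^3/q$ has no pole at $p$. So $\dim W$ is the sum over the two sides of $h^0(K-E)$. This number is $0$ in genus one. In genus two it is $1$ if $E\sim K$, and $0$ otherwise.

If $E\sim K$, then $2p\sim K$ and $q$ is invariant under the hyperelliptic involution. As in Section \ref{sec:hyp}, for a generic surface this forces the loop to be a single piece attached to the cylinder. Conversely, such a piece has weight $2$ and produces zeros of orders divisible by $3$. So it is $\pG$ or $\pP$, and then $E\sim K$. Thus $\dim W=n$. We conclude by Lemma \ref{lem:limit} if $n\leq1$, and by Theorem \ref{th:hyp}(3) if $n=2$.
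\end{proof}

\section{Configurations with a central $+$ vertex}

It remains to treat type e) with a central $+$ vertex. We write its circles as a word in $a,a',b,b'$. The order of the corner that follows the $i$-th letter is $k_i$, and $|k|=\sum k_i$. Each circle has total order at least $2$. A loop is written as its sequence of pieces, starting from the unprimed edge. Configurations are listed up to renaming the edges.

The word is \emph{split} if no circle meets both loops. The configuration then has two \emph{sides}, one for each loop. In genus four each side is one of the following, given by its circles, loop and corners:
\begin{align*}
\text{ordinary sides:}&\quad (aa'),\emp,(4,4);\qquad (aa'),\pC,(0,4);\qquad (a)(a'),\emp,(2,4);\\
\text{resonant sides:}&\quad (aa'),\pT,(2,2);\qquad (aa'),\pC,(2,2).
\end{align*}
The other configurations of genus four are those of Table \ref{tab}. Both lists are derived in the appendix.

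\begin{table}[htbp]
\centering\footnotesize
\begin{tabular}{r|l|l|l}
&loops&corners&component\\ \hline
\multicolumn{4}{l}{word $(aa'bb')$}\\ \hline
1&$(\emp,\emp)$&$k_1=k_3=4$, $|k|=14$&both\\
2&$(\pT,\emp)$&$k_1=2$, $k_3=4$, $|k|=10$&reg\\
3&$(\pC,\emp)$&$k_3=4$, $|k|=10$&reg if $k_1=2$; else both\\
4&$(\pC|\pT,\pC|\pT)$&$|k|=6$; a $\pT$ has $k_1$, resp.\ $k_3$, $=2$&irr if $(k_1,k_2)=(k_3,k_4)$; else reg\\
5&$(\pW,\emp)$; $(\pW,\pC)$&$(0,1,4,1)$; $(0,1,0,1)$&$*$\\ \hline
\multicolumn{4}{l}{word $(aba'b')$}\\ \hline
6&$(\emp,\emp)$&$|k|=10$&reg if some $k_i=7$; else both\\
7&$(\pC,\emp)$&$k_1=k_4=1$, $|k|=10$&reg if some $k_i=7$; else both\\
8&$(\emp|\pC,\emp)$&$(1,1,1,1)$, one interior zero&reg\\
9&$(\pT,\emp)$, $(\pC,\pC)$&$|k|=6$&reg\\
10&$(\pC\pT,\emp)$&$k_1=k_4=1$, $|k|=6$&reg\\ \hline
\multicolumn{4}{l}{word $(aa'b)(b')$}\\ \hline
11&$(\emp,\emp)$&$k_1=4$, $|k|=12$&both\\
12&$(\emp,\pC)$&$(4,1,1,6)$&both\\
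13&$(\pT,\emp)$&$k_1=2$, $|k|=8$&reg\\
14&$(\pC,\emp)$&$|k|=8$&both if $k_1=0$, $k_4=4$;\\
&&&irr if $(0,3,3,2)$; else reg\\
15&$(\pC,\pC)$&$(0,1,1,6)$&reg\\
16&$(\emp,\pT|\pC\pT)$; $(\pC,\pT|\pC\pT)$&$(4,1,1,2)$; $(0,1,1,2)$&reg\\
17&$(\pW,\emp)$&$(0,1,1,2)$&$*$\\ \hline
\multicolumn{4}{l}{word $(ab)(a'b')$}\\ \hline
18&$(\emp,\emp)$&$k_1+k_4=k_2+k_3=6$&both\\
19&$(\pT,\emp)$&$k_1+k_4=k_2+k_3=4$&reg\\
20&$(\pC,\emp)$; $(\pC,\pC)$&$|k|=8$; $k_1+k_2=k_3+k_4=4$&both if $(1,3,3,1)$ or $(3,1,1,3)$;\\
&&&else reg\\
21&$(\pC|\pT,\pT)$&$(1,1,1,1)$&irr\\
22&$(\pW,\emp)$, $(\pP,\pC)$&$(1,1,1,1)$&$*$\\ \hline
\multicolumn{4}{l}{word $(ab)(a')(b')$}\\ \hline
23&$(\emp,\emp)$&$|k|=10$&both if $k_3=4$ or $k_4=4$;\\
&&&irr if $(3,3,2,2)$; else reg\\
24&$(\pC,\emp)$&$(1,1,6,2)$&reg\\
25&$(\pT|\pC\pT,\emp)$&$(1,1,2,2)$&reg
\end{tabular}
\medskip
\caption{Non-split configurations in genus four. A bar means ``or'', and $\pW$ is any of $\pT\pT,\pC\pT,\pT\pC,\pG,\pP$. The symbol $*$ means irr if a loop is $\pG$ or $\pP$, and reg otherwise. Hyperelliptic components are not recorded.}
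\label{tab}
\end{table}

\begin{ths}\label{th:four}
Let $\CC$ be of type e) with a central $+$ vertex.
\begin{enumerate}
\item In genus three, the pole is an endpoint of an empty loop. Replacing that loop by $\pC$ gives a configuration of genus four, which occurs in $\Q^{\reg}$, resp.\ $\Q^{\irr}$, if and only if $\CC$ does.
\item In genus four, a split configuration occurs in both components if it has no resonant side. It occurs only in $\Q^{\reg}$ if it has one, and only in $\Q^{\irr}$ if it has two.
\item The other configurations of genus four occur in $\Q^{\reg}$ and $\Q^{\irr}$ as shown in Table \ref{tab}.
\end{enumerate}
\end{ths}

By Section \ref{sec:hyp}, such a configuration never occurs in a hyperelliptic component if one of its loops is nonempty.

\begin{proof}[Proof of (1)]
A pole has a single corner, of order $0$, so it is an endpoint of an empty loop $a=a'$. For $0<t\leq1$, slit $S$ along the fraction $t$ of $a$ that starts at the pole, close up both lips, and glue in a cylinder. For $t<1$ this replaces the pole by a zero of order $3$. The new surface has a configuration of type b), with $Y=S$ and a corner of order $0$, so $\iota$ is unchanged by the proof of Theorem \ref{th:minus}(3). As $t\to1$, two zeros collide and the loop becomes $\pC$. Every realization of the new configuration arises in this way, as one sees by removing its cylinder.
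\end{proof}

Now let $g=4$, and let $(X,\omega)$ be the closed central vertex. We call it \emph{small} if it is a torus or lies in $\HH(2)$. Otherwise it is \emph{large}, and lies in $\HH(1,1)$, $\HH(3,1)$, $\HH(4)$, $\HH(2,2)$, $\HH(3,3)$ or $\HH(6)$. In each case there may be additional regular marked points.

We use three \emph{moves}.
\begin{itemize}
\item Delete a $\pC$ whose two corners lie at different zeros.
\item Replace by $\pC$ a $\pT$ whose two corners lie at different zeros.
\item Replace by $\pP$ a $\pG$ whose two corners lie at different zeros.
\end{itemize}
Each move is a collision of two zeros, so it preserves $\iota$. For the first, let the height and twist of the cylinder tend to zero. For the others, note that $\pT$, resp.\ $\pG$, is obtained from $\pC$, resp.\ $\pP$, by lengthening both boundary curves by $t$ and gluing the added segments together; then let $t\to0$. The first two moves can be performed on any realization.

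\subsection{Small central vertex}

Here the cusp points of $\CC$ form a connected set. Indeed, the strata of the closed vertices are connected, the prong-matchings at regular marked points are forced, and those at a double zero of $\omega$ are permuted transitively by rotating the closed vertex. So $\CC$ occurs in a single component, and one realization is enough to identify it.

The first lemma does not need $X$ to be small.

\begin{lem}\label{lem:CC}
Suppose that both loops are $\pC$. Let $(Y,\omega)$ be the surface of genus two obtained by making both cylinders infinite. Then $\iota=1$ if the hyperelliptic involution of $Y$ sends $\omega$ to $-\omega$ and either fixes its single zero or exchanges its two zeros. Otherwise $\iota=0$. In the first case the involution exchanges the two loops.
\end{lem}

\begin{proof}
The form $\omega$ has simple poles $p_1,\dots,p_4$, with residues $1,1,-1,-1$, and its divisor of zeros is $3D$ with $\deg D=2$. The space $W$ consists of the forms $v\omega$ with $v\in H^0(D)$ and
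\[
v(p_1)+v(p_2)=v(p_3)+v(p_4)=0 .
\]
The two sums are always equal, by the residue theorem, and nonzero constants do not qualify. So $\dim W=1$ if $D\sim K$, and $\dim W=0$ otherwise. If $D\sim K$, then $\sum p_i\sim2K$ and $\omega$ is anti-invariant. Lemma \ref{lem:limit} applies because the residues at a node are equal rather than opposite.
\end{proof}

\begin{lem}\label{lem:handle}
Let $c,c'$ be two corners of a vertex $V$ that lie at the same zero, of order $9$ or $12$. Let $\theta\pi$ be the angle around that zero from the beginning of $c$ to the beginning of $c'$. Assume one of the following:
\begin{itemize}
\item $V$ is $\pT$ or $\pP$;
\item $V$ closes up in $\HH(2)$, the corners $c,c'$ have order at least $2$ and lie on the circle of the double zero, and the orders of the corners from $c$ up to but excluding $c'$ add up to $3$.
\end{itemize}
Then $\CC$ occurs in $\Q^{\irr}$ if $\theta\equiv1\pmod3$, and in $\Q^{\reg}$ otherwise. If instead $V$ closes up in $\HH(2)$ and has a corner of order at least $4$ at such a zero, then $\CC$ occurs in $\Q^{\reg}$.
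\end{lem}

\begin{proof}
Choose the closed vertex with a vertical simple cylinder of circumference $\ell$, and with no vertical saddle connection other than its boundary. The cylinder occupies two opposite sectors of angle $\pi$, which in $\HH(2)$ are three sectors apart. Choose the prong-matching so that they become the first sectors of $c$ and $c'$, or in the last case the first and fourth sectors of the given corner. Choose the other closed vertices without vertical saddle connections.

On a nearby generic surface, in which we make the cylinders of $\CC$ higher than $\ell$, the simple cylinder persists. It is non-separating, and both its boundary loops are at the given zero. The angle between its two sectors is $(\theta-1)\pi$, or $2\pi$ in the last case.

We claim that there is no third parallel saddle connection of length $\ell$. It would have to follow a boundary loop, from a corner of $V$ to a corner of $V$. For $\pT$, the two loops already use all four vertical separatrices. In the other cases, each of the two sectors is adjacent to another sector of its corner. In that direction there is no half-strip, so the loop itself is the only separatrix available. This proves the claim.

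So the configuration of the simple cylinder is not of type d) or e). It is of type b), with one circle having a corner of order $\theta-2$, resp.\ $1$. Its $-$ vertex closes up in $\Q(8)$ or $\Q(5,3)$, which are connected. Theorem \ref{th:minus} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:four} for small $X$]
Split configurations have large $X$, so only Table \ref{tab} is concerned. In row 4 we replace each $\pT$ by $\pC$. Lemma \ref{lem:CC} then settles rows 4 and 15 and the case $(\pC,\pC)$ of row 9. Among these, an involution exchanging the loops exists only in row 4 with $(k_1,k_2)=(k_3,k_4)$, and there the involution of $X\in\HH(2)$ provides it.

In all other cases the moves lead to one of the lines below, at a zero of order $9$ or $12$. Specifically, $\pG$ becomes $\pP$, the loop $\pT\pT$ becomes $\pC\pT$ or $\pT\pC$, and the loops $(\pT,\pT)$ of row 21 become $(\pC,\pT)$. Rows 13 and 19 become rows 14 and 20. In rows 16, 22, 24 and 25 we delete the cylinder that joins two different zeros, if there is one.
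\[
\begin{array}{l|l|l}
V&\theta&\text{component}\\ \hline
\pP\text{ in rows 5, 17; in row 22}&4;\ 7&\irr\\
\pT\text{ next to }\pC\text{ in its loop}&3&\reg\\
\pT\text{ in row 9; in rows 16, 25}&6\text{ or }8;\ 5&\reg\\
\pT\text{ in row 21}&7&\irr\\
X\text{ with a corner of order}\geq4\text{ (rows 14, 20, 23)}&&\reg\\
X\text{ with }(0,3,3,2)\text{ in row 14},\ (3,3,2,2)\text{ in row 23}&7&\irr\\
X\text{ with }(2,1,3,2)\text{ in row 14};\ (1,1,3,3)\text{ in row 20}&9;\ 5&\reg
\end{array}
\]
The remaining case $(2,3,1,2)$ of row 14 is the mirror image of $(2,1,3,2)$, and complex conjugation preserves $\iota$.
\end{proof}

\subsection{Large central vertex}

We now leave all the pieces in $Z$, so that both levels are smooth. The components of $Z$ have genus zero or one. Assume for the moment that $X\notin\HH(2,2)$. Then $\rho=\iota(Z)$ is the number of resonant components of $Z$.

A component containing a $\pT$ is resonant. For the other components of genus one, the core of a cylinder has turning angle $0$. The remaining turning angles are, up to sign and in units of $\pi$:
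\[
\begin{array}{ll}
k_1+1&\text{for a side with loop $\pC$, and in rows 3 and 14;}\\
k_1+k_2+1&\text{in rows 6, 7 and 8;}\\
k_1+k_4+1&\text{also, in rows 6 and 8 with both loops empty;}\\
k_1+k_4+2&\text{in row 20.}
\end{array}
\]
So for a split configuration $\rho$ is the number of resonant sides. In Table \ref{tab}, the entries with large $X$ have $\rho=1$ when marked ``reg'', and $\rho=0$ when marked ``both''.

If $\rho=2$, we replace each $\pT$ by $\pC$. Both circles then have corners $(2,2)$, so the involution of $X\in\HH(1,1)$ extends to $Z$ for all prong-matchings. Lemma \ref{lem:CC} gives $\Q^{\irr}$. The cases $\rho=1$ and $\rho=0$ are Lemmas \ref{lem:one} and \ref{lem:both}. Their proofs share the following setting.

Let $m_p\in\{0,1,3,4,6\}$ be the order of $\omega$ at the node $p$, and put $j_p=\lfloor m_p/3\rfloor+1$. Plumbing gives surfaces $S_\varepsilon$ made of a top part, a bottom part and annuli $R|t_p|\leq|z|\leq1/R$. Here $t_p^{m_p+1}=\varepsilon$, and on the annuli
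\[
\sqrt q=(z^{m_p}+\varepsilon r_p/z)\,dz,\qquad \sum r_p=0 .
\]
The coordinate on $Z$ is $\zeta=z/t_p$, and $\sqrt q$ is single-valued on the top part.

We take $X$ general in its component, and non-hyperelliptic if it has genus four. Then $\iota(X)=1$. So $H^0(X,E)$ is spanned by $1$ and by a function $h$, whose poles at the nodes have order at most $m_p+1-j_p$. Let $y\in X$ be a general point, so that $h'(y)\neq0$. By Riemann--Roch:
\begin{itemize}
\item[$(*)$] a function on $X$ is constant if it has poles of order $<j_p$ at the nodes, at most a simple pole at an interior zero, at most a double pole at $y$, and no other pole.
\end{itemize}

Let $\vartheta\neq0$ be a form on $S_\varepsilon$ with $\dv\vartheta\geq E-2y_\varepsilon$, where $y_\varepsilon\to y$. It exists by Riemann--Roch. Put $v=\vartheta/\sqrt q$. We fix compact subsets of $X$ and $Z$ that contain the boundaries of the annuli and avoid $y$ and the zeros. We normalize $v$ to have maximum modulus $1$ on their union, and pass to subsequences freely.

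By the maximum principle $v$ is bounded on the annuli. By $(*)$, its limit on $X$ is a constant $\alpha$. Its limit $v_Z$ on $Z$ is therefore not identically zero, and $v_Z=\alpha+\sum_{k\geq1}c_{p,k}\zeta^{-k}$ near $p$. On the annulus,
\[
v=\sum_k b_{p,k}z^{-k},\qquad b_{p,k}=t_p^k\,(c_{p,k}+o(1)),\quad |b_{p,k}|\leq (R|t_p|)^k\qquad(k\geq1).
\]
Let $\beta\to\alpha$ be the value of $v$ at a base point of $X$, and let $N$ be the maximum of $|v-\beta|$ on the compact subset of $X$. Since $q$ is not a square, $N>0$. The functions $(v-\beta)/N$ converge to a nonconstant function $f$ on $X$, with Laurent coefficients $\lim b_{p,k}/N$ for $k\geq1$. We claim that
\begin{equation}\label{eq:gap}
N=O\bigl(\max_p|t_p|^{j_p}\bigr),\qquad v_Z=\alpha+O(\zeta^{-j_p})\ \text{ at each node.}
\end{equation}
If the first estimate failed, $f$ would contradict $(*)$. It gives $N=o(\varepsilon^{1/3})$, whereas $|t_p|^k>\varepsilon^{1/3}$ for $k<j_p$. The second estimate follows. Note that if $\alpha=0$, then \eqref{eq:gap} says that $v_Z\sqrt q\in H^0(Z,K-E)$.

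\begin{lem}\label{lem:one}
If $\rho=1$, then $\CC$ occurs only in $\Q^{\reg}$.
\end{lem}

\begin{proof}
Let $Z_1$ be the resonant component, and let $v_1\sqrt q$ span $H^0(Z_1,K-E)$. Then $v_1^3\sqrt q=dw$ is the holomorphic form. We first show that
\begin{equation}\label{eq:res}
\sum_{p\in Z_1}\Res_p v_1^2\sqrt q\neq0 .
\end{equation}
The elliptic function $F=v_1^{-2}$ has a pole of order $2j_p$ at each node and no other pole. We have $q=F^3dw^2$ and $v_1^2\sqrt q=F^{1/2}dw$. By the lists, $Z_1$ has one node with $m=1$, one node with $m=4$, or two nodes with $m=1$.

In the first case \eqref{eq:res} is clear. In the second, a zero residue means that $F$ is even with respect to its pole. In the third, a zero sum means that the two double poles have equal leading coefficients, so $F$ is invariant under the involution $w\mapsto \text{const}-w$ that exchanges them. In both cases $Z_1$ has an involution preserving $q$ and changing the sign of $\sqrt q$ near the nodes. It must exchange the two loops. This is impossible for generic pieces if some loop is nonempty. If both loops are empty, the word is $(aba'b')$, which has no such rotation of order two. This proves \eqref{eq:res}.

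Suppose that $\iota\geq1$ on $S_\varepsilon$, and choose $\vartheta$ without pole at $y_\varepsilon$. The form $v_Zv_1^2\sqrt q$ is single-valued on $Z_1$ and holomorphic off the nodes. Since $3j_p\geq m_p+2$, estimate \eqref{eq:gap} shows that the sum of its residues is $\alpha$ times \eqref{eq:res}. So $\alpha=0$, and $v_Z$ is a nonzero multiple of $v_1$.

On the other hand, $v^2\sqrt q$ is holomorphic on the top part of $S_\varepsilon$, so its integrals around the annuli add up to zero. Dividing by $\varepsilon$ and passing to the limit contradicts \eqref{eq:res}.
\end{proof}

\begin{lem}\label{lem:both}
If $\rho=0$, then $\CC$ occurs in $\Q^{\reg}$ and in $\Q^{\irr}$.
\end{lem}

\begin{proof}
There is no interior zero in this case. Since $\rho=0$ we have $\alpha\neq0$, and we rescale so that $\alpha=1$. Then $v_Z$ is determined by \eqref{eq:gap}. It depends neither on $X$ nor on the prong-matchings.

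Call \emph{essential} the Laurent coefficients of index $k$ with $j_p\leq k\leq m_p+1-j_p$. There are exactly two of them, in one of two patterns:
\begin{itemize}
\item[(i)] $c$ and $c'$, at two nodes with $m\in\{1,3\}$;
\item[(ii)] $c_j$ and $c_{j+1}$, at one node with $m=2j\in\{4,6\}$.
\end{itemize}
The quadratic form $c^2+c'^2$, resp.\ $2c_jc_{j+1}$, has two isotropic lines.

\emph{The lines of $h$ and of $v_Z$.} The essential part of $h$ is nonzero by $(*)$. It is isotropic by the residue theorem for $h^2\omega$.

The forms $v\sqrt q$ and $v^3\sqrt q$ are holomorphic on the bottom part, and $\sum r_p=0$. Hence, for any constant $\beta$,
\begin{equation}\label{eq:cubic}
\sum_p\oint(v-\beta)^2(v+2\beta)\sqrt q=\sum_p\oint(v^3-3\beta^2v+2\beta^3)\sqrt q=0 .
\end{equation}
Take the limit on $Z$ with $\beta=1$. Since $(v_Z-1)^3\sqrt q$ has no residue, the essential part of $v_Z$ is isotropic.

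If it vanished, $v_Z^2-1$ would belong to $H^0(Z,E)$. This space is zero, because $\rho=0$ and $\chi(Z,K-E)=\chi(S,K-E)-\chi(X,K-E)=0$. So $v_Z\sqrt q$ would be a square root of $q$ on $Z$ agreeing with $\omega$ at all nodes, and $S$ would have trivial holonomy. Thus the essential part of $v_Z$ is nonzero.

\emph{The line of $f$.} In case (i) we have $t_p^{j_p}=\pm\sqrt\varepsilon$ at the two nodes, so $N\asymp\sqrt\varepsilon$. The essential part of $f$ is proportional to $(\pm c,\pm c')$. Changing the prong-matching at one of the nodes changes one sign, and so exchanges the two isotropic lines.

In case (ii), write $t=t_p$ and $b_k=b_{p,k}$. If $c_j\neq0$, then $N\asymp|t|^j$ and $f$ has a pole of order exactly $j$. If $c_{j+1}\neq0$, then $b_{j+1}\asymp t^{j+1}$. We expand \eqref{eq:cubic}, with $\beta$ the value of $v$ at the base point. The cubic term is $O(N^3)=O(Nt^{j+2})$, and the nodes with $m=0$ contribute $O(N\varepsilon)$. This gives
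\[
b_jb_{j+1}=O(Nt^{j+2}),
\]
so $b_j=o(N)$. By $(*)$, $f$ then has a pole of order $j+1$. In both subcases the essential part of $f$ lies on the line of $v_Z$. As for $h$, its pole has order $j$ on $\HH^{\rm hyp}(4)$ and $\HH^{\rm even}(6)$, and order $j+1$ on the odd components.

In all cases the poles of $f$ at the nodes have order at most $m_p+1-j_p$. Moreover we can choose the cusp point so that the lines of $f$ and $h$ differ, or so that they agree.

\emph{If the lines differ}, then $f\notin H^0(X,E)$, so $f$ has a pole at $y$. This holds for every choice of $\vartheta$. Hence $\iota=0$.

\emph{If the lines agree}, then $f=\lambda h+\text{const}$ with $\lambda\neq0$, by $(*)$. In a flat coordinate $w$ at $y_\varepsilon$, write
\[
v=Aw^{-2}+Bw^{-1}+\sum_{i\geq0}u_iw^i .
\]
The forms $\vartheta$ and $\vartheta^3/q$ have no other pole, so their residues vanish. This gives $B=0$ and
\[
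A\,(Au_3+2u_0u_1)=0 .
\]
Now $A$ and $u_3$ are $O(N)$, while $u_0\to1$ and $u_1/N\to\lambda h'(y)\neq0$. So $A=0$ for small $\varepsilon$, and $\iota\geq1$. Finally $\iota\leq\iota(X)+\rho=1$ by Lemma \ref{lem:limit}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:four}]
The cases with $X\in\HH(2,2)$ remain. They are $(4,1,1,6)$ in rows 11 and 12, and $(3,3,3,3)$ and $(1,5,1,5)$ in row 18. Row 12 reduces to row 11 by deleting the cylinder. We obtain the three others from entries of row 6 that occur in both components.

Take such a surface in $\Q(12)$ and number its horizontal separatrices modulo $14$. Break the zero into zeros of orders $d$ and $12-d$, joined by a short vertical saddle connection. The first zero receives $d+2$ consecutive separatrices of our choice, and shares the first and last of them with the second zero.

Suppose that no end of $\gamma$ is shared, and that the number of ends at each new zero has the parity of its order. Then the two saddle connections persist and their complement keeps trivial holonomy, so they remain \^homologous. No new \^homologous saddle connection appears. Indeed, it would converge to a chain in $\gamma$, and so would start along one of the four unshared ends. The following choices work.
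\[
\begin{array}{c|c|c|c|c}
\text{corners in row 6}&\text{ends of }\gamma&d&\text{separatrices}&\text{result}\\ \hline
(3,5,1,1)&0,4,10,12&3&2,\dots,6&(4,1,1,6)\\
(3,1,3,3)&0,4,6,10&6&-2,\dots,5&(3,3,3,3)\\
(1,3,1,5)&0,2,6,8&6&-4,\dots,3&(1,5,1,5)
\end{array}
\]
Since $\iota$ is preserved, the three configurations occur in both components.
\end{proof}

\begin{cor}\label{cor}
In each exceptional stratum, each of $\Q^{\reg}$ and $\Q^{\irr}$ has a configuration that the other lacks. Hence almost every surface in their union can be assigned to its component by inspecting its saddle connections.
\end{cor}

\begin{proof}
For $\Q^{\irr}$, use Theorem \ref{th:minus}(1), with a $\pT$ between two zeros or with a cylinder at a zero of order at least $6$. For $\Q^{\reg}$, use the following.
\begin{itemize}
\item In $\Q(12)$, $\Q(9,3)$, $\Q(9,-1)$ and $\Q(6,3,-1)$: type b), with a cylinder and a corner of order $0$ at the largest zero.
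\item In $\Q(6,6)$, $\Q(6,3,3)$ and $\Q(3^4)$: a central cylinder with loops $\pC\pT$ or $\pT\pT$.
\item In $\Q(3^3,-1)$: the split configuration with loops $\pT$ and $\emp$ whose circles have corners $(2,2)$ and $(0,4)$.
\end{itemize}
By ergodicity, almost every surface carries all the configurations of its component.
\end{proof}

\begin{NNrem}
The following check plays no role in the proofs. A Siegel--Veech count in the manner of \cite{G1}, based on our lists and on the sums of Lyapunov exponents in \cite{CM}, gives the volumes $\frac{352}{3969}\pi^8$ for $\Q^{\reg}(9,3)$ and $\frac{275}{10206}\pi^8$ for $\Q^{\irr}(9,3)$. Their sum is the value $\frac{8261}{71442}\pi^8$ obtained for the whole stratum, by another method, in \cite{G2}.
\end{NNrem}

\appendix
\section*{Appendix. Computation of the zeros in terms of a configuration}

We derive the lists of Section 4, in genus four. Call a loop \emph{open} (o) if each of its pieces has one circle, and \emph{cut} (c) otherwise. An open loop glues its two edges together and adds angles $x\pi$ and $y\pi$ at their two endpoints. A cut loop closes up its unprimed and primed edges separately, and adds $(x+1)\pi$ and $(y+1)\pi$ at the two resulting points. In both cases $x$ and $y$ are even and nonnegative. We index these numbers by the loop, and put $\sigma_i=x_i+y_i$ and $\sigma=\sigma_1+\sigma_2$.

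Adding the angles gives the orders of the zeros that lie on the central vertex.
\[
\begin{array}{l|l|l}
\text{word}&\text{loops}&\text{orders}\\ \hline
\text{side }(aa')&\rm o&k_1+x-1,\quad k_2+y-1\\
&\rm c&k_1+k_2+x+y+2\\
\text{side }(a)(a')&\rm o&k_1+k_2+x+y\\
&\rm c&k_1+x,\quad k_2+y\\ \hline
(aa'bb')&\rm oo&k_1+x_1-1,\quad k_3+x_2-1,\quad k_2+k_4+y_1+y_2\\
&\rm co&k_1+k_2+k_4+\sigma_1+y_2+3,\quad k_3+x_2-1\\
&\rm cc&|k|+\sigma+6\\ \hline
(aba'b')&\rm oo&|k|+\sigma+2\\
&\rm co&k_1+k_4+x_1+x_2+1,\quad k_2+k_3+y_1+y_2+1\\
&\rm cc&|k|+\sigma+6\\ \hline
(aa'b)(b')&\rm oo&k_1+x_1-1,\quad k_2+k_3+k_4+y_1+\sigma_2+1\\
&\rm oc&k_1+x_1-1,\quad k_2+k_3+y_1+x_2+1,\quad k_4+y_2\\
&\rm co&|k|+\sigma+4\\
&\rm cc&k_1+k_2+k_3+\sigma_1+x_2+4,\quad k_4+y_2\\ \hline
(ab)(a'b')&\rm oo&k_1+k_4+x_1+x_2,\quad k_2+k_3+y_1+y_2\\
&\rm co&|k|+\sigma+4\\
&\rm cc&k_1+k_2+x_1+x_2+2,\quad k_3+k_4+y_1+y_2+2\\ \hline
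(ab)(a')(b')&\rm oo&|k|+\sigma+2\\
&\rm co&k_1+k_2+k_4+x_1+\sigma_2+2,\quad k_3+y_1\\
&\rm cc&k_1+k_2+x_1+x_2+2,\quad k_3+y_1,\quad k_4+y_2
\end{array}
\]

These orders must be positive multiples of $3$ with sum at most $12$. The parities of the $k_i$ are known, and each circle has total order at least $2$. It follows that each side contributes exactly $6$, and that the sum is $12$ in every line, with one exception. This is the word $(aba'b')$ with $k=(1,1,1,1)$ and $\sigma=0$. There, Gauss--Bonnet forces the remaining zero, of order $6$, into the interior of the central vertex, which gives row 8.

In all other cases there is no further zero. So no piece has interior zeros, and a cut loop has exactly one piece with two circles. Hence $x+y$ is four times the total genus of the pieces of the loop. The equations then give $x,y\leq4$ for an open loop, and $x+y\leq4$ for a cut loop. The possible loops, with their values of $(x,y)$, are therefore
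\begin{align*}
\text{open:}&\quad \emp\ (0,0),\qquad \pT\ (2,2),\qquad \pT\pT\text{ or }\pG\ (4,4);\\
\text{cut:}&\quad \pC\ (0,0),\qquad \pP\ (2,2),\qquad \pC\pT\ (0,4),\qquad \pT\pC\ (4,0).
\end{align*}
Substituting these values in each line gives the five sides and the rows of Table \ref{tab}. Each solution has cusp points, so it is a configuration by Proposition \ref{prop:cusp}.

\end{document}
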